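\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\1}{{\bf 1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\AB}{{A\mbox{-}A}}
\newcommand{\cur}[1]{\langle #1\rangle}
\newcommand{\I}[3]{I_{\Z}\binom{#3}{#1\ #2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:range}}
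\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{The Frenkel--Zhu formula for arbitrary\\ $\N$-graded weak modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For any vertex operator algebra and any triple of $\N$-graded weak modules, we identify the space of $\Z$-graded intertwining operators with the kernel of a map between spaces of homomorphisms and extensions over the ordinary Zhu algebra. This removes the generalized Verma hypotheses from a theorem of Tanabe. For freely generated vertex operator algebras we find the range in which the formula needs no correction, and we deduce Verma filtrations of tensor products.
\end{abstract}

\section{Introduction}

Fix a vertex operator algebra $V$ and write $A$ for its Zhu algebra. By a module we mean an $\N$-graded weak $V$-module. We ask how the intertwining operators among three modules can be computed over $A$ when none of the three is a generalized Verma module.

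Frenkel and Zhu \cite[Theorem 1.5.3]{FZ} proposed to identify the intertwining operators among irreducible modules with
\begin{equation}\label{eq:FZ}
\Hom_A(A(W_1)\otimes_AW_2(0),W_3(0)).
\end{equation}
Li \cite{L2} showed that this is false in general, and proved it when $W_2$ and $W_3'$ are generalized Verma modules. Tanabe \cite{T} introduced $\Z$-graded intertwining operators, which make sense for every action of $L(0)$ and agree with logarithmic intertwining operators on logarithmic modules. His main result \cite[Theorem 5.3]{T} computes their space by \eqref{eq:FZ}, again under the two Verma hypotheses. Other proofs and twisted versions are in \cite{Liu1,GLZ}.

These hypotheses have been weakened in two ways. One may enlarge the algebra. Huang and Yang \cite{HY} use higher Zhu algebras, and Huang \cite{H} treats all lower-bounded generalized modules with an algebra $A^\infty(V)$ that acts on all degrees. Alternatively, one may keep $A$ and one of the two hypotheses. Liu \cite{Liu2} does this with a quotient of $W_1\otimes W_2$; see also \cite{GZ}.

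Here we keep $A$ and $A(W_1)$ and drop both hypotheses. The idea is to replace $W_2(0)$ by all generators of $W_2$, and $W_3(0)$ by all singular vectors of $W_3$. For a module $W$, let $W^{<m}$ be the submodule generated in degrees less than $m$, and let $W^{\geq n}$ be the largest submodule vanishing in degrees less than $n$. We obtain $A$-modules
\[
\Theta(W)_m=(W/W^{<m})(m),\qquad \Omega(W)_n=W^{\geq n}(n),
\]
and we put $\Theta(W)=\bigoplus_m\Theta(W)_m$ and $\overline\Omega(W)=\prod_n\Omega(W)_n$. Up to a shift of degree, $W^{<m+1}/W^{<m}$ is a quotient of the generalized Verma module $S(\Theta(W)_m)$. We call the kernel $K_m(W)$. Dually, $W^{\geq n}/W^{\geq n+1}$ embeds in the dual Verma module $S^\vee(\Omega(W)_n)$, and we call the cokernel $C_n(W)$. We say that $W$ has a {\it Verma filtration} if all $K_m(W)$ vanish, and a {\it dual Verma filtration} if all $C_n(W)$ vanish. In Definition \ref{def:Z} we also attach to $W$ a sequence of $A$-bimodules $Z_l(W)$, $l\geq1$.

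Given three modules, put $U_m=\Theta(W_2)_m$, $U'_n=\Omega(W_3)_n$, and
\begin{equation}\label{eq:E0}
E^0_{m,n}=\Hom_A(A(W_1)\otimes_AU_m,U'_n).
\end{equation}
Let $E^1_{m,n}$ be the direct sum of the following spaces:
\begin{equation}\label{eq:E1}
\begin{array}{ll}
\mbox{(a)}&\Hom_A(A(W_1)\otimes_A\Theta(K_m(W_2)),\,U'_n),\\[2pt]
\mbox{(b)}&\Hom_A(A(W_1)\otimes_AU_m,\,\overline\Omega(C_n(W_3))),\\[2pt]
\mbox{(c)}&\Hom_A(Z_l(W_1)\otimes_AU_m,\,U'_n)\quad\mbox{for }1\leq l\leq m+n,\\[2pt]
\mbox{(d)}&\Ext^1_{\AB}(A(W_1),\Hom_\C(U_m,U'_n))\quad\mbox{if }m+n>0.
\end{array}
\end{equation}

\begin{thmA}
For every vertex operator algebra and every triple of modules there is an exact sequence
\[
0\longrightarrow \I{W_1}{W_2}{W_3}\stackrel{o}{\longrightarrow}\prod_{m,n\in\N}E^0_{m,n}\stackrel{\delta}{\longrightarrow}\prod_{m,n\in\N}E^1_{m,n}.
\]
The maps are triangular with respect to $m+n$, and $o$ extends the map which takes an intertwining operator to its leading term.
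\end{thmA}

Under Tanabe's hypotheses only $E^0_{0,0}$ survives, and we recover his theorem. For irreducible $W_2$ and $W_3$, the middle term is \eqref{eq:FZ}, and the correction consists of two more spaces of the same shape.

We say that {\it the Frenkel--Zhu formula holds} for a triple if every element of every $E^0_{m,n}$ is a leading term, so that $o$ is bijective. We determine its range when $V$ is freely generated. This class contains the Heisenberg and universal Virasoro algebras, the universal affine algebras of noncritical level, and the universal $W$-algebras of noncritical level with positive integral weights \cite{KW}.

\begin{thmB}
Let $V$ be freely generated.
\begin{enumerate}
\item For nonzero $W_2$ and $W_3$, the Frenkel--Zhu formula holds for all projective $W_1$ if and only if $W_2$ has a Verma filtration and $W_3$ has a dual Verma filtration.
\item The formula holds for all projective $W_2$ and all injective $W_3$ if and only if all $Z_l(W_1)$ vanish. They vanish whenever $W_1$ is free over the negative modes of the generators.
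\end{enumerate}
\end{thmB}

For such a free module $W_1$, the bimodule $A(W_1)$ therefore gives every layer of the tensor product of $W_1$ with a generalized Verma module, and not only the lowest degree (Corollary \ref{cor:tensor}). For instance, at any central charge, let $W_1$ be the quotient of a Virasoro Verma module by a singular vector of level $N$. Its tensor product with any Verma module is filtered by $N$ Verma modules.

One might hope that, for every $V$, the formula holds at least when $W_1$ and $W_2$ are projective and $W_3$ is injective. Remark \ref{rem:counter} shows that it does not. We do not determine the range of the uncorrected formula for algebras that are not freely generated. We also note that $o$ and $\delta$ depend on choices of linear complements, although the leading terms do not.

Our methods have predecessors. The bimodule $X(W)$ of Section \ref{sec:inter} is a graded form of the dual of Li's regular representation \cite{L3,L4}. The filtration that defines it goes back to Kazhdan and Lusztig \cite{KL} and to Nahm \cite{N}. The induced bimodules $\bS(B)$ appear in \cite{DGK}. The use of extensions between standard and costandard modules is taken from highest weight theory \cite{CPS}. The terms (a) and (b) express the familiar decoupling of singular vectors, and obstructions for affine algebras are studied in \cite{M}. Bases like that of Lemma \ref{lem:PBW} occur in \cite{DK,Ar}. For affine algebras, Corollary \ref{cor:tensor} corresponds to the Weyl filtrations in \cite{KL}.

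Section \ref{sec:prelim} sets up modules and bimodules. Section \ref{sec:inter} expresses intertwining operators as bimodule homomorphisms. Section \ref{sec:free} constructs bases in the freely generated case. The two theorems and their consequences are proved in Section \ref{sec:main}, and Section \ref{sec:notation} is a table of symbols.

\section{Preliminary}\label{sec:prelim}

Our reference for vertex algebras is \cite{LL}. Homomorphisms of modules preserve degrees. For $k\in\N$ we put $W[k](j)=W(j-k)$. For homogeneous $a\in V$ we write $a[n]=a_{\wt a-1-n}$; this mode raises degrees by $n$. A {\it word} is a linear combination of products of such symbols. The submodule generated by a vector $u$ is spanned by the vectors $a[n]u$ \cite[Proposition 4.5.6]{LL}.

Recall from \cite{Z,FZ} that $A(W)=W/O(W)$, where $O(W)$ is spanned by the vectors $\Res_x(1+x)^{\wt a}x^{-k}Y(a,x)u$ with $k\geq2$. It is an $A$-bimodule under
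\[
a*u=\Res_x\frac{(1+x)^{\wt a}}{x}Y(a,x)u,\qquad u*a=\Res_x\frac{(1+x)^{\wt a-1}}{x}Y(a,x)u.
\]

Let $P_m$ be the module with one generator $p_m$ of degree $m$ and no relations besides the module axioms. Thus $\Hom(P_m,W)=W(m)$. The $P_m$ are projective generators, so there are enough projective and injective modules. By \cite[Theorem 6.2]{DLM}, we have $P_0(0)=A$, and the generalized Verma module on an $A$-module $U$ is $S(U)=P_0\otimes_AU$.

A {\it right module} is an $\N$-graded space $M$ with right operators $a[n]:M(j)\to M(j-n)$ satisfying the vacuum axiom and the Borcherds identity. Equivalently, the transposed operators make $\bigoplus_jM(j)^*$ a module. Hence the action of a word $\alpha$ of degree $n$ on $M(m+n)$ depends only on $\alpha p_m$. An example is $P^\vee=\bigoplus_jP_j(0)$, with $(\alpha p_j)a[n]=\alpha a[n]p_{j-n}$. It has a commuting left action of $A$. We define the {\it dual Verma module} by
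\[
S^\vee(U)=\bigoplus_j\Hom_A(P_j(0),U).
\]
A map $\varphi\in\Hom_A(W(0),U)$ extends uniquely to $W\to S^\vee(U)$, by $u\mapsto(\alpha p_j\mapsto\varphi(\alpha u))$. This universal property shows that $S(U^*)'=S^\vee(U^{**})$.

Define modules $\gr_mW$ and $\gr^nW$ by
\[
(\gr_mW)[m]=W^{<m+1}/W^{<m},\qquad(\gr^nW)[n]=W^{\geq n}/W^{\geq n+1}.
\]
The first is generated by its degree zero part $\Theta(W)_m$. The second has no nonzero submodule with zero intersection with its degree zero part $\Omega(W)_n$. This gives the surjection $S(\Theta(W)_m)\to\gr_mW$ and the injection $\gr^nW\to S^\vee(\Omega(W)_n)$ that define $K_m(W)$ and $C_n(W)$.

A {\it $V$-bimodule} is an $\N$-graded space with commuting structures of a module and a right module. Its degree zero part is an $A$-bimodule. We define $M^{<k}$ and $\Theta(M)_k$ for $V$-bimodules as for modules. For an $A$-bimodule $B$ and modules $W_2,W_3$, we have the $V$-bimodules
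\[
\bS(B)=P_0\otimes_AB\otimes_AP^\vee,\qquad
\cH(W_2,W_3)=\bigoplus_{m,n}\Hom_\C(W_2(m),W_3(n)).
\]
The first is graded by total degree. The second is graded by $m+n$, and modes act on it by composition.

\begin{lemma}\label{lem:adj}
Let $M$ be a $V$-bimodule and $D=\cH(S(U),S^\vee(U'))$. Then
\begin{align*}
\Hom(\bS(B),M)&=\Hom_{\AB}(B,M(0)),\\
\Hom(M,D[k])&=\Hom_{\AB}(\Theta(M)_k,\Hom_\C(U,U')).
\end{align*}
\end{lemma}
\begin{proof}
A map $\varphi:B\to M(0)$ extends uniquely by $\beta p_0\otimes b\otimes\alpha p_j\mapsto\beta\varphi(b)\alpha$. For the second identity, pass to $M/M^{<k}$ and shift, so that $k=0$. Let $\alpha$ and $\beta$ be words of degrees $-j$ and $i$. Every $h\in D(i+j)$ satisfies
\begin{equation}\label{eq:D}
h(\beta p_0\otimes v)(\alpha p_j)=(\alpha h\beta)(v).
\end{equation}
So an extension $\phi$ of $\varphi$ must be given by $\phi(e)(\beta p_0\otimes v)(\alpha p_j)=\varphi(\alpha e\beta)(v)$ for $e\in M(i+j)$. Applying $\beta$ first shows that this depends only on $\alpha p_j$. Applying $\alpha$ first shows that it depends only on $\beta p_0$. The formula commutes with both actions.
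\end{proof}

\section{$\Z$-graded intertwining operators}\label{sec:inter}

Put $R=\C[z^{\pm1},(z-1)^{-1}]$, $t=z/(z-1)^2$, and $R_k=t^k\C[(z-1)^{-1}]$ for $k\in\Z$. Thus $R_k$ consists of the functions that vanish to order at least $k$ at both $0$ and $\infty$. It is stable under $\theta=z\,d/dz$. On a module $W$ we define the {\it current}
\[
a\cur f=\Res_x(1+x)^{\wt a-1}f(1+x)Y(a,x),\qquad f\in R.
\]
We say that it has {\it weight} $\wt a$, and that it has {\it order} $k$ if $f\in R_k$.

By \cite[Definition 3.2]{T}, a $\Z$-graded intertwining operator is a family of maps $\Phi(u;k):W_2(m)\to W_3(\deg u+m-k-1)$, linear in $u\in W_1$, that satisfies the Borcherds identity. Let $\Phi_N(u)\in\cH(W_2,W_3)(N)$ have the components
\[
\Phi(u;\deg u+m-n-1):W_2(m)\to W_3(n),\qquad m+n=N.
\]
Write $\sum f^\infty_nz^{-n}$ and $\sum f^0_nz^{-n}$ for the expansions of $f\in R$ at $\infty$ and $0$. The Borcherds identity says that
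\begin{equation}\label{eq:inter}
\Phi_N(a\cur fu)=\sum_nf_n^\infty\,a[n]\Phi_{N-n}(u)-\sum_nf^0_n\,\Phi_{N+n}(u)a[n]
\end{equation}
whenever $z^{\wt a-1}f=z^m(z-1)^l$, and hence for all $f\in R$.

We also need the Jacobi identity of $W$ in terms of currents. Fix homogeneous $a,b\in V$. For $\kappa(w,z)\in(R\otimes R)[(w-z)^{-1}]$ set $w=1+x_1$, $z=1+x_2$, and
\begin{align*}
\Pi^+(\kappa)&=\Res_{x_1}\Res_{x_2}\iota_{x_1,x_2}(w^{\wt a-1}z^{\wt b-1}\kappa)\,Y(a,x_1)Y(b,x_2),\\
\Pi^-(\kappa)&=\Res_{x_2}\Res_{x_1}\iota_{x_2,x_1}(w^{\wt a-1}z^{\wt b-1}\kappa)\,Y(b,x_2)Y(a,x_1).
\end{align*}
For $\kappa=f(w)g(z)(w/z-1)^l$, the Jacobi identity gives
\begin{equation}\label{eq:jacobi}
\sum_{j\geq0}(a_{l+j}b)\Big\langle g\binom{\theta+\wt a-1}{j}f\Big\rangle=\Pi^+(\kappa)-\Pi^-(\kappa).
\end{equation}
If $l=0$, the right side is $[a\cur f,b\cur g]$. So orders add under commutators. Expanding $\kappa$ at $z=1$ gives the following fact.

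\begin{itemize}
\item[$(*)$] If $\kappa$ vanishes to order $N$ at $w=0$ and $w=\infty$, then $\Pi^+(\kappa)u$ is a finite sum $\sum_ia\cur{f_i}b_iu$ with $f_i\in R_N$. The same holds for $\Pi^-$ with $(a,w)$ and $(b,z)$ interchanged.
\end{itemize}

Let $F^nW$ be the span of the vectors $\xi_1\cdots\xi_su$, where $s\geq0$ and the $\xi_j$ are currents whose orders add up to at least $n$. Then $F^nW=W$ for $n\leq0$. Put
\[
X(W)=\bigoplus_{N\geq0}X(W)(N),\qquad X(W)(N)=W/F^{N+1}W.
\]
Choose $\epsilon\in R_0$ with $\epsilon=O(z^\nu)$ at $0$ and $\epsilon=1+O(z^{-\nu})$ at $\infty$. Define operators of degrees $n$ and $-n$ on $X(W)$ by
\begin{equation}\label{eq:actions}
a[n]\cdot u=a\cur{\epsilon z^{-n}}u,\qquad u\cdot a[n]=a\cur{(\epsilon-1)z^{-n}}u.
\end{equation}
On a given degree these do not depend on $\epsilon$ once $\nu$ is large, and we always take $\nu$ large enough.

\begin{lemma}\label{lem:X}
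The operators \eqref{eq:actions} make $X=X(W)$ a $V$-bimodule with $X(0)=A(W)$. Moreover $X^{<1}=\bigoplus_NF^NW/F^{N+1}W$, and $X/X^{<k}\cong X[k]$ for all $k$.
\end{lemma}
\begin{proof}
The current $\1\cur f$ is the scalar $f_0^\infty-f_0^0$, which gives the vacuum axioms. The two actions commute by \eqref{eq:jacobi}, because $\epsilon(\epsilon-1)\in R_\nu$.

For the left Borcherds identity, apply \eqref{eq:jacobi} to $f=\epsilon z^{-p}$ and $g=\epsilon z^{-q}$. In $\Pi^+$, replace $(w/z-1)^l$ by the first $N$ terms of its expansion in powers of $z/w$. If $\nu\gg N\gg0$, the remainder vanishes to high order at $w=\infty$ and at $w=0$. By $(*)$ it contributes nothing in the given degree. Treat $\Pi^-$ likewise, using the expansion in powers of $w/z$. We obtain
\begin{multline*}
\sum_j\binom{\wt a-1-p}{j}(a_{l+j}b)[p+q]\\
=\sum_i(-1)^i\binom li\big(a[p-l+i]\,b[q+l-i]-(-1)^l\,b[q+i]\,a[p-i]\big),
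\end{multline*}
which is the Borcherds identity. For the right action, replace $\epsilon$ by $\epsilon-1$ and interchange the two expansions. Both sides change sign, the left side because $(\epsilon-1)^2\equiv-(\epsilon-1)$ modulo $R_\nu$.

The space $O(W)$ is spanned by the images of the currents of order $1$. In a product of total order at least $1$, move a factor of positive order to the left. The commutators give shorter products of the same kind. Hence $F^1W=O(W)$. Modulo $R_1$ we have $\epsilon\equiv z/(z-1)$ and $\epsilon-1\equiv1/(z-1)$, so the actions on $X(0)$ are $a*u$ and $u*a$.

The identity map of $W$ induces a surjection $X\to X[1]$ with kernel $\bigoplus_NF^NW/F^{N+1}W$. The quotient $R_k/R_{k+1}$ is spanned by $\epsilon z^{-k}$ and $(\epsilon-1)z^k$. So a current of order $k$ acts on this kernel as a combination of a left and a right mode, and the kernel is generated by $X(0)$. Iterating gives the last assertion.
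\end{proof}

\begin{lemma}\label{lem:Hom}
We have $\I{W_1}{W_2}{W_3}=\Hom(X(W_1),\cH(W_2,W_3))$.
\end{lemma}
\begin{proof}
If $f\in R_k$, the right side of \eqref{eq:inter} involves only the $\Phi_j$ with $j\leq N-k$. So $\Phi_N$ kills $F^{N+1}W_1$. Taking $f=\epsilon z^{-n}$ and $f=(\epsilon-1)z^{-n}$ shows that $(\Phi_N)_N$ is a bimodule homomorphism. Conversely, a homomorphism satisfies \eqref{eq:inter}, because
\[
f\equiv\sum_{n\leq N}f^\infty_n\epsilon z^{-n}-\sum_{n\geq-N}f^0_n(\epsilon-1)z^{-n}\pmod{R_{N+1}}.\qedhere
\]
\end{proof}

\begin{definition}\label{def:Z}
Let $\mathbb K(W)$ be the kernel of the canonical surjection $\bS(A(W))\to X(W)^{<1}$. We put $Z_l(W)=\Theta(\mathbb K(W))_l$.
\end{definition}

Since $\mathbb K(W)(0)=0$, the bimodules $Z_l(W)$ with $l\geq1$ all vanish exactly when $\mathbb K(W)=0$.

\begin{lemma}\label{lem:Ext}
Let $D=\cH(S(U),S^\vee(U'))$ and $B=\Hom_\C(U,U')$. As a vector space, $\Ext^1(X(W),D[k])$ embeds in
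\[
\Ext^1_{\AB}(A(W),B)\oplus\bigoplus_{l=1}^k\Hom_{\AB}(Z_l(W),B).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:X}, $X=X(W)$ has a finite filtration with factors $X^{<1}[j]$ for $0\leq j<k$, and $X[k]$. It suffices to treat each factor.

Let $j<k$. An extension of $\bS(A(W))[j]$ by $D[k]$ vanishes below degree $j$ and equals $A(W)$ in degree $j$. It splits by Lemma \ref{lem:adj}. Hence $\Ext^1(X^{<1}[j],D[k])$ is a quotient of
\[
\Hom(\mathbb K(W)[j],D[k])=\Hom_{\AB}(Z_{k-j}(W),B).
\]
An extension of $X[k]$ by $D[k]$ vanishes below degree $k$. In degree $k$ it is an extension of $A(W)$ by $B$. A retraction in that degree extends to the whole bimodule by Lemma \ref{lem:adj}. So $\Ext^1(X[k],D[k])$ embeds in $\Ext^1_{\AB}(A(W),B)$.
\end{proof}

\section{Freely generated vertex operator algebras}\label{sec:free}

In this section $V$ is {\it freely generated} by homogeneous vectors $a^i$ of weights $d_i\geq1$. This means that the ordered monomials in the modes $a^i_{-j}$, $j\geq1$, applied to $\1$ form a basis of $V$. A module $W$ is {\it free} if these monomials, applied to the elements of some set $\cB$ of homogeneous vectors, form a basis of $W$. The module $V$ is an example.

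Let $W$ be free. Let $W_{(p)}$ be the span of the vectors $b^1_{k_1}\cdots b^s_{k_s}u$ with $\sum\wt b^j+\deg u\leq p$. We call this sum the weight of the expression. Commutators lower the weight. So modes commute on the associated graded space $\gr W$, and nonnegative modes act on it as zero. There the modes of $L(-1)b$ and $b_{-1}c$ are locally finite polynomials in the modes of $b$ and $c$. A basis monomial has weight at most its degree. It follows that the basis monomials of weight at most $p$ span $W_{(p)}$, and that $\gr W$ is a free module over $\C[a^i_{-j}]$ with basis $\cB$. The {\it symbol} of a vector or an operator is its class in the associated graded space.

For $n\geq0$ put $\lambda_n=t^nz/(z-1)$ and $\rho_n=t^n/(z-1)$. Then
\begin{equation}\label{eq:lr}
\lambda_n\equiv\epsilon z^{-n},\qquad\rho_n\equiv(\epsilon-1)z^n\pmod{R_{n+1}}.
\end{equation}
We call $\lambda^i_n=a^i\cur{\lambda_n}$ for $n\geq0$, and $\rho^i_n=a^i\cur{\rho_n}$ for $n\geq1$, the {\it basic currents}, and we assign them the order $n$. At $z=1$, the functions $\lambda_n$ and $\lambda_n-\rho_n$ have poles of orders $2n+1$ and $2n$. This has two consequences. For $k\geq1$, the $\lambda_n$ and $\rho_n$ with $n\geq k$ form a basis of $R_k$. Also, the symbols of the basic currents form a basis of the linear forms in the $a^i_{-j}$.

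Therefore the ordered monomials in basic currents, applied to $\cB$, form a basis of $W$ compatible with the weight filtration. Let $W_{(p,n)}$ be the span of those of weight at most $p$ and total order at least $n$.

\begin{lemma}\label{lem:F}
The monomials of total order at least $n$ form a basis of $F^nW$.
\end{lemma}
\begin{proof}
It suffices to show that every current $\xi$ of weight $d$ and order $k$ satisfies
\begin{equation}\label{eq:claim}
\xi W_{(p,n)}\subset W_{(p+d,n+k)}.
\end{equation}
We use induction on $p+d$, and treat three cases in turn.

First let $\xi$ be basic. Move it to its place in an ordered monomial. Each transposition produces a commutator. This has smaller weight and no smaller order, so induction applies.

Next let $\xi=a^i\cur f$ with $f\in R_k$. If $k\geq1$, it is a combination of basic currents of order at least $k$. Let $k\leq0$. For $e\in\cB$ we have $\xi e\in W_{(\deg e+d,0)}$, as required. For a longer monomial $\xi_1u$, write $\xi\xi_1u=\xi_1\xi u+[\xi,\xi_1]u$, and use induction and the first case.

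Finally let $\xi=a\cur g$ with $g\in R_k$ and $a$ arbitrary. Here we use a second induction, on $d$. The scalar $\1\cur g$ vanishes if $k\geq1$. We also have $(L(-1)b)\cur g=-b\cur{(\theta+\wt b)g}$. It remains to treat $a=b_{-1}c$ with $b$ and $c$ of positive weight. Apply \eqref{eq:jacobi} to the pair $b,c$ with $l=-1$ and $f=1$, so that $\kappa=g(z)z/(w-z)$. The left side is $\xi$ plus currents of smaller weight and order $k$. Put
\[
q=\frac{t(w)}{t(z)},\qquad\sigma=(1-q)\frac{z}{w-z}=t(w)z-\frac1{(w-1)^2}.
\]
For every $N$,
\[
\kappa=g(z)\sigma\sum_{i=0}^{N-1}q^i+q^N\kappa=-g(z)\sigma\sum_{i=1}^{N}q^{-i}+q^{-N}\kappa.
\]
Use the first expression in $\Pi^+$ and the second in $\Pi^-$. The finite sums give products of a current of $b$ and a current of $c$, of total order at least $k$. These satisfy \eqref{eq:claim} by the two inductions.

Let $u\in W_{(p,n)}$. By $(*)$, the remainder in $\Pi^+(\kappa)u$ is a sum of vectors $b\cur{f_i}c_iu$ with $f_i\in R_N$ and $c_iu\in W_{(p+\wt c,0)}$. These lie in $W_{(p+d,N)}$ by the induction on $d$. The remainder in $\Pi^-(\kappa)u$ lies in $W_{(p+d,N+k)}$ for the same reason. Taking $N$ large proves \eqref{eq:claim}.
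\end{proof}

We filter $P_m$ by the total weight of the words applied to $p_m$, and call this the {\it word filtration}. A mode is {\it lowering} or {\it raising} according to the sign of its degree.

\begin{lemma}\label{lem:PBW}
Fix any total order on the $a^i[n]$. Consider the ordered monomials whose lowering factors have total degree at least $-m$. Applied to $p_m$, they form a basis of $P_m$ compatible with the word filtration.
\end{lemma}
\begin{proof}
As above, ordered monomials span each term of the filtration. If the lowering factors have total degree less than $-m$, the symbol is zero, as one sees by moving these factors to the right.

For independence, consider $\1\in X(V)(2m)$. Since $a\cur{z^{-n}}\1=0$, we have
\[
a[n]\cdot\1=a\cur{(\epsilon-1)z^{-n}}\1\in F^{-n}V.
\]
This is zero in $X(V)(2m+n)$ when $n<-m$. So the left submodule generated by $\1$ vanishes below degree $m$, and we get a map $P_m[m]\to X(V)$.

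By Lemma \ref{lem:F}, the associated graded space of $X(V)(N)$ is the polynomial ring in the basic currents modulo the monomials of order greater than $N$. By \eqref{eq:lr}, the symbol of the left operator $a^i[n]$ is $\lambda^i_n$ if $n\geq0$, and $\rho^i_{-n}$ if $n<0$, up to variables of higher order. Here we use that $a^i\cur{z^{-n}}$ has symbol zero.

Take a monomial whose raising factors have total degree $r$ and whose lowering factors have total degree $-s\geq-m$. Its image lies in $X(V)(2m+r-s)$. The lowest term of its symbol has order $r+s\leq2m+r-s$, and so is nonzero. Different monomials have different lowest terms. Hence they are linearly independent.
\end{proof}

We write $\bc$, $\bh$ and $\by$ for ordered monomials in the raising, degree zero and lowering modes of the generators.

\begin{proposition}\label{prop:free}
\begin{enumerate}
\item The right $A$-module $P_0$ is free on the $\bc$, and the left $A$-module $P^\vee$ is free on the $\by$. Hence $S$ and $S^\vee$ are exact.
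\item A projective module $Q$ has a Verma filtration, and each $\Theta(Q)_k$ is projective. An injective module $J$ has a dual Verma filtration, and each $\Omega(J)_k$ is injective.
\item The modules $P_m$ and $S(U)$ are free.
\item If $W$ is free on $\cB$, then $\mathbb K(W)=0$, and $A(W)$ is a free right $A$-module with basis $\cB$.
\end{enumerate}
\end{proposition}
\begin{proof}
Use the basis $\bc\bh\by p_m$. The $\bh$ form a basis of $A=P_0(0)$, and (1) follows.

For $k\leq m$ the universal properties give $P_m/P_m^{<k}=P_{m-k}[k]$. So $P_m^{<k}$ has the basis $\bc\bh\by p_m$ with $m+\deg\by<k$. Thus $\gr_kP_m=S(P_{m-k}(0))$. The assertion about $Q$ follows by taking direct sums and summands. For $J$ we have $J^{\geq k}(n)=\Hom(P_n/P_n^{<k},J)$. By injectivity,
\[
(J^{\geq k}/J^{\geq k+1})(n)=\Hom(S(P_{n-k}(0))[k],J)=\Hom_A(P_{n-k}(0),\Omega(J)_k).
\]
Hence $C_k(J)=0$. The functor $\Hom_A(-,\Omega(J)_k)=\Hom(S(-)[k],J)$ is exact by (1). This proves (2).

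For (3), choose an order in which the raising modes $a^i_{-j}$ come first.

By Lemma \ref{lem:F}, the ordered monomials in the $\lambda^i_0$ applied to $\cB$ form a basis of $A(W)$. Right multiplication by $a^i$ is $a^i\cur{\rho_0}$, which has the same symbol as $\lambda^i_0$. So $A(W)$ is free on $\cB$. By \eqref{eq:lr}, for $n\geq1$ the currents $\lambda^i_n$ and $\rho^i_n$ act on $X(W)^{<1}$ as the left mode $a^i[n]$ and the right mode $a^i[-n]$. Let $b$ run over the above basis of $A(W)$. For a suitable ordering of the basic currents, the vectors $\bc\otimes b\otimes\by$, which span $\bS(A(W))$, map to the basis given by Lemma \ref{lem:F}. So $\mathbb K(W)=0$.
\end{proof}

\begin{lemma}\label{lem:dense}
Each $A(P_j)$ is a free $A$-bimodule. Every homogeneous element of $D=\cH(S(U),S^\vee(U'))$ is in the image of a homomorphism $X(P_j)\to D$ for some $j$.
\end{lemma}
\begin{proof}
Give $A(P_j)$ the image of the word filtration. The symbols of the currents $a^i\cur f$ with $f\in R_1$ act as zero on $\gr A(P_j)$. These relations eliminate the variables $a^i_k$ with $k\leq-2$. So $\gr A(P_j)$ is a quotient of
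\[
\mathcal P=\C[a^i_k\mid k\geq-1]/\mathcal J,
\]
where $\mathcal J$ is spanned by the monomials whose lowering factors have total degree less than $-j$. The basis of $A(P_j)$ in the last proof lifts a basis of $\mathcal P$. Hence $\gr A(P_j)=\mathcal P$.

Left and right multiplication by $a^i$ have the symbols
\[
\sum_k\binom{d_i}{k+1}a^i_k\quad\mbox{and}\quad\sum_k\binom{d_i-1}{k+1}a^i_k.
\]
These are independent linear forms in the variables $a^i_{-1},\ldots,a^i_{d_i-1}$, none of which is lowering. So $\mathcal P$ is free over the polynomial ring $\mathcal Q$ generated by these forms for all $i$. It follows that $A(P_j)$ is a free bimodule. By the graded Nakayama lemma, elements whose symbols are linearly independent modulo $\mathcal Q_+\mathcal P$ are part of a basis.

Now let $h\in D(N)$, take $j\geq2N^2$, and regard $p_j$ as an element of $X(P_j)(N)$. Consider the elements
\begin{equation}\label{eq:ypc}
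\by\cdot p_j\cdot\bc\in A(P_j),\qquad\deg\bc-\deg\by=N.
\end{equation}
Their symbols are distinct monomials of length at most $N$ in the symbols of $a^i\cur{\epsilon z^n}$ and $a^i\cur{(\epsilon-1)z^{-n}}$, $1\leq n\leq N$. The value $n=0$ gives the generators of $\mathcal Q$.

The functions $\epsilon z^n$ and $(\epsilon-1)z^{-n}$, $0\leq n\leq N$, form a basis of $R_{-N}/R_1$. Each class in this quotient is represented by $z^{-N}(z-1)^{-1}g(z)$ for a unique polynomial $g$ of degree at most $2N+1$. Such a polynomial is determined by its first $2N+2$ Taylor coefficients at $1$. So for each $i$ our $2N+2$ linear forms stay independent after we set $a^i_k=0$ for $k>2N$. No monomial of length at most $N$ in the remaining variables lies in $\mathcal J$, because $j\geq2N^2$. Thus the elements \eqref{eq:ypc} are part of a basis of the bimodule $A(P_j)$.

Choose a bimodule map $\varphi:A(P_j)\to D(0)$ sending $\by\cdot p_j\cdot\bc$ to $\by h\bc$. Its extension to $X(P_j)$ sends $p_j$ to $h$, by \eqref{eq:D} and Proposition \ref{prop:free} (1).
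\end{proof}

\section{The main theorem}\label{sec:main}

We return to an arbitrary vertex operator algebra $V$. Fix modules $W_1,W_2,W_3$, and put
\[
X=X(W_1),\qquad H=\cH(W_2,W_3),\qquad I=\I{W_1}{W_2}{W_3}=\Hom(X,H).
\]
Define $E^0_{m,n}$ and $E^1_{m,n}$ by \eqref{eq:E0} and \eqref{eq:E1}, and put $E^p_k=\bigoplus_{m+n=k}E^p_{m,n}$. We filter $H$ by the sub-bimodules
\[
H^k=\sum_{m+n=k}\cH(W_2/W_2^{<m},W_3^{\geq n}).
\]
The bimodule $H^k$ vanishes below degree $k$. Splitting the filtrations of $W_2$ and $W_3$ as graded vector spaces, we see that
\begin{equation}\label{eq:gr}
\begin{split}
H^k/H^{k+1}&=\bigoplus_{m+n=k}\cH(\gr_mW_2,\gr^nW_3)[k]\\
&\subset D_k:=\bigoplus_{m+n=k}\cH(S(U_m),S^\vee(U'_n))[k].
\end{split}
\end{equation}
Lemmas \ref{lem:adj} and \ref{lem:X} give $\Hom(X,D_k)=E^0_k$.

Put $I_{\geq k}=\Hom(X,H^k)$. By \eqref{eq:gr} there are canonical injections
\[
o_k:I_{\geq k}/I_{\geq k+1}\longrightarrow E^0_k.
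\]
Explicitly, $I_{\geq k}$ consists of the $\Phi$ with $\Phi_N=0$ for $N<k$, and the {\it leading term} $o_k(\Phi)$ has the components $u\otimes v\mapsto\Phi(u;\deg u+m-n-1)v$. In particular $o_0$ is the map $\Phi\mapsto o^\Phi$ of \cite{T}. The Frenkel--Zhu formula holds when all $o_k$ are surjective.

\begin{theorem}\label{thm:main}
There is an exact sequence
\[
0\longrightarrow I\stackrel{o}{\longrightarrow}\prod_kE^0_k\stackrel{\delta}{\longrightarrow}\prod_kE^1_k
\]
with the following properties. The $k$th component of $\delta$ depends only on the components in $E^0_0,\ldots,E^0_k$. For $\Phi\in I_{\geq k}$, the first $k$ components of $o(\Phi)$ vanish, and its component in $E^0_k$ is $o_k(\Phi)$.
\end{theorem}
\begin{proof}
Put $I_{<k}=\Hom(X,H/H^k)$. Then $I_{<0}=0$ and $I=\varprojlim I_{<k}$. Let $G_k$ be the cokernel of the inclusion \eqref{eq:gr}. Let $\widetilde H_k$ be the pushout of $H/H^{k+1}$ along that inclusion. We have exact sequences
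\[
0\to D_k\to\widetilde H_k\to H/H^k\to0,\qquad0\to H/H^{k+1}\to\widetilde H_k\to G_k\to0.
\]
Applying $\Hom(X,-)$ gives exact sequences
\begin{gather*}
0\to E^0_k\to\Hom(X,\widetilde H_k)\to I_{<k}\stackrel{\partial_k}{\to}\Ext^1(X,D_k),\\
0\to I_{<k+1}\to\Hom(X,\widetilde H_k)\stackrel{\tau_k}{\to}\Hom(X,G_k).
\end{gather*}
Choose a linear splitting $\Hom(X,\widetilde H_k)=\ker\partial_k\oplus E^0_k$. Then
\[
I_{<k+1}=\{(\psi,\varphi)\in I_{<k}\oplus E^0_k\mid\partial_k\psi=0,\ \tau_k(\psi,\varphi)=0\}.
\]
By induction this embeds $I_{<k+1}$ in $E^0_0\oplus\cdots\oplus E^0_k$. Extend $\partial_k$ and $\tau_k$ linearly to that sum, and put $\delta_k=(\partial_k,\tau_k)$. For $k=0$ we omit $\partial_0$, whose domain is zero. Then $I_{<k+1}$ is the common kernel of $\delta_0,\ldots,\delta_k$. In the limit we get an embedding $o$ with the stated property, whose image is the common kernel of all the $\delta_k$.

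It remains to embed the target of $\delta_k$ in $E^1_k$. By Lemma \ref{lem:Ext}, for $k>0$ the space $\Ext^1(X,D_k)$ embeds in the sum of the terms (c) and (d). A map $S(U_m)\to S^\vee(U'_n)$ belongs to $\cH(\gr_mW_2,\gr^nW_3)$ exactly when it kills $K_m(W_2)$ and has zero image in $C_n(W_3)$. So by Lemmas \ref{lem:X} and \ref{lem:Hom}, $\Hom(X,G_k)$ embeds in
\[
\bigoplus_{m+n=k}\left(\I{W_1}{K_m(W_2)}{S^\vee(U'_n)}\oplus\I{W_1}{S(U_m)}{C_n(W_3)}\right).
\]
The embedding $o$ has been constructed for every triple, so we may apply it to these. We have $\Theta(S(U))=U$ and $\overline\Omega(S^\vee(U'))=U'$. Hence the two summands embed in the terms (a) and (b).
\end{proof}

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item If $e^p=\sum_k\dim E^p_k$ is finite for $p=0,1$, then $e^0-e^1\leq\dim I\leq e^0$.
\item Suppose that $W_2$ has a Verma filtration, that $W_3$ has a dual Verma filtration, and that the terms {\rm(c)} and {\rm(d)} vanish. Then the Frenkel--Zhu formula holds.
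\item For all $A$-modules $U$ and $U'$, the map $o_0$ is an isomorphism
\[
\I{W_1}{S(U)}{S^\vee(U')}\cong\Hom_A(A(W_1)\otimes_AU,U').
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The first two assertions are immediate. In the third, $U_m=0$ and $U'_n=0$ for $m,n>0$, and all $K_m$ and $C_n$ vanish.
\end{proof}

Part (3) is \cite[Theorem 5.3]{T}, where the target is $S(\Omega_{(3)}^*)'=S^\vee(\Omega_{(3)}^{**})$. When $\Omega_{(3)}$ is infinite dimensional, the right side of that theorem has to be read with $\Omega_{(3)}^{**}$.

The next result shows that the bimodules $Z_l$ give actual obstructions, for every $V$.

\begin{proposition}\label{prop:nec}
If $o_0$ is surjective for all projective $W_2$ and all injective $W_3$, then $\mathbb K(W_1)=0$.
\end{proposition}
\begin{proof}
Take $W_2=\bigoplus_jP_j$, and let $W_3$ be an injective module containing $S(A(W_1)\otimes_AW_2(0))$. The inclusion in degree zero is an element $\varphi\in E^0_0$. It extends to a map $\bS(A(W_1))\to H$. This map is injective, since evaluation at $p_j$ recovers the component in $P_0\otimes_AA(W_1)\otimes_AP_j(0)$. If $\varphi$ is a leading term, the map factors through $X$. Hence $\mathbb K(W_1)=0$.
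\end{proof}

\begin{theorem}\label{thm:range}
Let $V$ be freely generated.
\begin{enumerate}
\item For nonzero $W_2$ and $W_3$, the Frenkel--Zhu formula holds for all projective $W_1$ if and only if $W_2$ has a Verma filtration and $W_3$ has a dual Verma filtration.
\item The formula holds for all projective $W_2$ and all injective $W_3$ if and only if all $Z_l(W_1)$ vanish. They vanish whenever $W_1$ is free.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The formula is compatible with direct sums and summands in $W_1$, so we may take $W_1=P_j$. The terms (c) vanish by Proposition \ref{prop:free}, and the terms (d) vanish by Lemma \ref{lem:dense}. So Corollary \ref{cor:main} (2) gives sufficiency.

Conversely, suppose that $o_k$ is surjective for every $W_1=P_j$. Then every homomorphism $X(P_j)\to D_k$ has its image in $H^k/H^{k+1}$. By Lemma \ref{lem:dense}, the inclusion \eqref{eq:gr} is an equality. Thus, for all $m$ and $n$,
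\[
\cH(\gr_mW_2,\gr^nW_3)=\cH(S(U_m),S^\vee(U'_n)).
\]
Choosing $n$ with $U'_n\neq0$ gives $K_m(W_2)=0$ for all $m$. Choosing $m$ with $U_m\neq0$ gives $C_n(W_3)=0$ for all $n$.

(2) Necessity is Proposition \ref{prop:nec}. For sufficiency, Proposition \ref{prop:free} (2) shows that (a) and (b) vanish, that $U_m$ is projective, and that $U'_n$ is injective. Then $\Hom_\C(U_m,U'_n)$ is an injective bimodule, so (d) vanishes too. The last assertion is Proposition \ref{prop:free} (4).
\end{proof}

The functor $W_3\mapsto\I{W_1}{W_2}{W_3}$ is represented by a module $W_1\boxtimes W_2$, namely the quotient of $\bigoplus_nP_n\otimes W_1\otimes W_2$ by the relations \eqref{eq:inter}. For representability among weak modules, see \cite{GY}.

\begin{corollary}\label{cor:tensor}
Let $V$ be freely generated, let $W_1$ be free on $\cB$, and let $U$ be an $A$-module. Put $\widetilde U=A(W_1)\otimes_AU$.
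\begin{enumerate}
\item The module $T=W_1\boxtimes S(U)$ has a Verma filtration, and $\gr_kT\cong S(\widetilde U)$ for every $k$.
\item Suppose also that $V$ has finitely many generators, that $W_1$ is a logarithmic module, and that $|\cB|$ and $\dim U$ are finite. Then $\dim\widetilde U=|\cB|\dim U$, and the tensor product of $W_1$ and $S(U)$ exists among logarithmic modules. It has a finite filtration with factors $S(\widetilde U_\mu)$, one for each generalized eigenspace $\widetilde U_\mu$ of $\omega$ on $\widetilde U$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Corollary \ref{cor:main} (3) gives $T(0)=\widetilde U$. Take an injective module $W_3\supset S(\widetilde U)$. A resolution of $A(W_1)$ by free bimodules splits over $A$ on the right, by Proposition \ref{prop:free} (4). It therefore stays exact after tensoring with $U$. Since each $U'_n$ is injective, the terms (d) vanish, and the Frenkel--Zhu formula holds.

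So the inclusion $\widetilde U\to W_3(0)$ extends to $T$. It follows that $S(\widetilde U)\to T^{<1}$ is injective, and hence bijective. Shifting $W_3$ does not change the space of intertwining operators, by Lemmas \ref{lem:X} and \ref{lem:Hom}. Therefore $T/T^{<1}\cong T[1]$, and (1) follows by iteration.

(2) The operator $L(0)-\deg$ is an endomorphism of $T$, and each $T(n)$ is finite dimensional. Its generalized eigenspace $T_\gamma$ has a filtration with factors $S(\widetilde U_{\gamma+k})[k]$, $k\geq0$. If $\widetilde U_{\gamma-1}=0$, then $T_{\gamma-1}\cong T_\gamma[1]$. Thus, in a fixed class modulo $\Z$, the underlying weak module of $T_\gamma$ is the same for all sufficiently negative $\gamma$.

Let $W_3$ be a logarithmic module with weights in this class. For sufficiently negative $\gamma$, grade it by the weight minus $\gamma$. By \cite[Proposition 4.3]{T}, the logarithmic intertwining operators are the $\Z$-graded ones. These form the space $\Hom(T,W_3)=\Hom_V(T_\gamma,W_3)$. The required module is the sum of one such $T_\gamma$ from each class.
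\end{proof}

In the freely generated case the sequence of Theorem \ref{thm:main} has an analogue in all cohomological degrees. Higher spaces of this kind were studied by other means in \cite{Te,CEGH}; we make no comparison with them.

\begin{corollary}
Let $V$ be freely generated. Choose projective resolutions $Q\to W_1$ and $Q'\to W_2$, and an injective resolution $W_3\to J$. Let $\mathbf I^\bullet$ and $\mathbf E^\bullet$ be the cohomologies of the total complexes
\[
\I{Q}{Q'}{J}\quad\mbox{and}\quad\prod_{m,n}\Hom_A(A(Q)\otimes_A\Theta(Q')_m,\Omega(J)_n).
\]
Then $\mathbf I^0=I$, and $\mathbf E^\bullet$ carries a differential, strictly increasing $m+n$, whose cohomology is $\mathbf I^\bullet$. If $W_2=S(U)$ and $W_3=S^\vee(U')$, then $\mathbf I^p$ is the hyper-Ext group $\Ext^p_{\AB}(A(Q),\Hom_\C(U,U'))$.
\end{corollary}
\begin{proof}
The functor $I$ is left exact in each variable, so $\mathbf I^0=I$. The first complex is complete for the filtration $I_{\geq k}$. By Theorem \ref{thm:range} and Proposition \ref{prop:free}, its completed associated graded complex is the second. Split the filtration linearly, and contract each graded piece onto its cohomology. The perturbation lemma \cite{Cr} then gives the differential; its series converge by completeness.

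For the last assertion, obtain $Q'$ and $J$ by applying the exact functors $S$ and $S^\vee$ to resolutions of $U$ and $U'$. Only $m=n=0$ occurs, and $A(Q)$ consists of projective bimodules by Lemma \ref{lem:dense}.
\end{proof}

\begin{remark}
Let $V=M_c$ be the universal Virasoro vertex operator algebra, with Verma modules $M_{c,h}$.

The module $M_{c,h}$ is free, and $A(M_{c,h})=\C[t_1,t_2]$ is a free bimodule of rank one over $A=\C[t]$; see \cite[Remark 5.5]{T}. Suppose that $W_2$ has a Verma filtration and $W_3$ has a dual Verma filtration. Then
\[
\I{M_{c,h}}{W_2}{W_3}\cong\prod_{m,n}\Hom_\C(\Theta(W_2)_m,\Omega(W_3)_n).
\]
If instead $W_2=M_c$ and $W_3=M_{c,h'}'$, then $K_0(W_2)=M_{c,1}[1]$. The source and target of $\delta$ are both $\C$, and $\delta$ vanishes exactly when $h'=h$. Compare the example in \cite[Section 2]{L2}.

Now let $W_1$ be the quotient of $M_{c,h}$ by the submodule generated by a singular vector of level $N\geq1$. In this vector the coefficient of $L(-1)^Nv_h$ is nonzero \cite{FF}. So the ordered monomials in $L(-2),L(-3),\ldots$ applied to $L(-1)^kv_h$, $0\leq k<N$, span $W_1$. Comparing characters shows that they form a basis. By Corollary \ref{cor:tensor} and the exactness of $S$, the tensor product of $W_1$ with any $M_{c,h'}$ is filtered by $N$ Verma modules. Their lowest weights are the eigenvalues of $t$ on $A(W_1)\otimes_A\C_{h'}$.

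Finally, for $c=0$ the trivial module has $X(\C)^{<1}=\C$, so $\mathbb K(\C)\neq0$. By Theorem \ref{thm:range} (2), the term (c) cannot be omitted from \eqref{eq:E1}.
\end{remark}

\begin{remark}\label{rem:counter}
For general $V$, the Frenkel--Zhu formula can fail although $W_1$ and $W_2$ are projective and $W_3$ is injective. Let $V^0$ be the lattice vertex operator algebra of $\sqrt8\,\Z$, and let $V^1$ be its module for the coset $\sqrt2+\sqrt8\,\Z$, which has lowest weight $1$. Let $V=V^0\oplus V^1$ be the extension in which $Y(V^1,x)V^1=0$ \cite{L1}.

For a module $W$, both $\Hom_V(V,W)$ and $\Hom_{V^0}(V^0,W)$ equal the kernel of $L(-1)$ on $W(0)$ \cite{L1}. Since $V^0$ is rational, $V$ is projective.

Take a nonzero $b\in V^1$ of weight $1$, and consider $b[1]\cdot\1\cdot b[-1]\in\bS(A(V))$. Its image in $X(V)$ has the form $b\cur fb\cur g\1$, which is zero. On the other hand, $V^0$ is self-contragredient and $V^1$ acts as zero on $V'(0)$ and on $V_0$. So there is an isomorphism of $A$-modules $\iota:V'(0)\to V_0$. It gives a map $\bS(A(V))\to\cH(V',V)$ that sends our element to $b[1]\circ\iota\circ b[-1]\neq0$. Hence $\mathbb K(V)\neq0$, and Proposition \ref{prop:nec} provides the required triple.
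\end{remark}

\section{Notation}\label{sec:notation}
\begin{tabular}{ll}
$A$, $A(W)$ & the Zhu algebra and the Frenkel--Zhu bimodule.\\
$a[n]$, $a\cur f$ & a mode of degree $n$; a current.\\
$P_m$, $P^\vee$ & the projective generators; $\bigoplus_jP_j(0)$.\\
$S(U)$, $S^\vee(U)$ & generalized Verma and dual Verma modules.\\
$\Theta(W)_m$, $\Omega(W)_n$ & generators of degree $m$; singular vectors of degree $n$.\\
$K_m(W)$, $C_n(W)$ & the defects of the Verma and dual Verma filtrations.\\
$\bS(B)$, $\cH(W_2,W_3)$ & the $V$-bimodules of Section \ref{sec:prelim}.\\
$F^nW$, $X(W)$ & the filtration by order; $\bigoplus_NW/F^{N+1}W$.\\
$\mathbb K(W)$, $Z_l(W)$ & Definition \ref{def:Z}.\\
$E^0_{m,n}$, $E^1_{m,n}$ & \eqref{eq:E0} and \eqref{eq:E1}.
\end{tabular}

\end{document}
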